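\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\bs}{\mathbf s}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{Chordal multisegments and determinantal formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a graph to a simple module for the quantum loop algebra of $\mathfrak{sl}_{n+1}$. If the graph is chordal and avoids one directed configuration on four vertices, then the class of the module is a determinant in fundamental modules, and the determinant lifts to a resolution by Weyl modules. For regular multisegments this condition is also necessary for a determinantal formula, in every rank. If it holds in large rank, then every Weyl module has coefficient $0$ or $\pm1$, even when endpoints are repeated. These results apply to all alternating snake modules, and so remove both hypotheses from the determinantal theorem of Brito and Chari.
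\end{abstract}

\maketitle

\section*{Introduction}

The simple objects of the Hernandez--Leclerc category $\mathscr F_n$ of type $A_n$ \cite{HL10} are indexed by multisegments. The Grothendieck ring of $\mathscr F_n$ is a polynomial ring whose monomials are the classes of the Weyl modules. Expanding a simple module in this basis involves Kazhdan--Lusztig polynomials, and closed formulas are known only for special families. The model is the determinantal formula for snake, or ladder, modules \cite{Tad95,LM14}.

Brito and Chari \cite{BC24} introduced the larger family of alternating snake modules. They proved a determinantal formula when the alternating snake is \emph{stable}. They showed that its coefficients are $0$ or $\pm1$ if, in addition, the left endpoints or the right endpoints are pairwise distinct. Stability is still assumed in their recent paper \cite{BC26}.

More is known for regular multisegments in large rank, that is, in the setting of $p$-adic general linear groups. Lapid and M\'inguez \cite{LM18} showed that the coefficients are $0$ or $\pm1$ exactly for the multisegments which they call balanced. Bittmann \cite{Bit23} wrote their formula as a determinant when the associated permutation avoids $3412$ and $4231$. Renard \cite{Ren26} and Droschl \cite{Dro26} lifted the formula of \cite{LM18} to a resolution.

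In this paper we work in arbitrary rank and allow repeated endpoints and repeated segments. We give a condition on the graph of connected pairs of segments which implies a determinantal formula. For regular multisegments we prove that the condition is necessary, and so classify the regular determinantal modules in every rank. When the condition holds in large rank, we prove that all coefficients are $0$ or $\pm1$. This covers every alternating snake and every balanced multisegment. We also classify, in every rank, the regular modules with coefficients $0$ or $\pm1$, and resolve them by Weyl modules. In small rank this class is strictly larger than the determinantal one.

As in \cite{LM18}, we pass to category $\mathcal O$ and use the known singular locus of a Schubert variety. Chordality was linked to smooth Schubert varieties in \cite{OPY08}, and determinants with a zero pattern given by a Bruhat interval appear in \cite{CS20}. We also use a tightness property due to Lapid \cite{Lap19}. The new steps are the passage from chordality to a determinant in arbitrary rank, its converse, and the control of cancellations by total unimodularity.

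Section \ref{main} contains the definitions and the statements, and records what we do not prove. Section \ref{prelim} collects known results, and the remaining sections contain the proofs.

\section{Chordal multisegments: Main Results}\label{main}

Throughout, the quantum parameter is not a root of unity, and $\Sigma_r$ is the symmetric group on $r$ letters.

\subsection{The category $\mathscr F_n$}
We use the notation of \cite{BC24}. Let $\mathbb I_n$ be the set of intervals $[i,j]$ with $i,j\in\mathbb Z$ and $0\le j-i\le n+1$. The simple modules $V(\bom)$ and the Weyl modules $W(\bom)$ in $\mathscr F_n$ are indexed by monomials $\bom$ in symbols $\bom_{i,j}$, $[i,j]\in\mathbb I_n$, where $\bom_{i,i}=\bom_{i,i+n+1}=\mathbf 1$. Put $e_{i,j}=[V(\bom_{i,j})]$ if $[i,j]\in\mathbb I_n$, and $e_{i,j}=0$ otherwise. The ring $\mathcal K_0(\mathscr F_n)$ is polynomial in the $e_{i,j}$ with $0<j-i\le n$, and $[W(\prod\bom_{i,j})]=\prod e_{i,j}$.

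Fix $\bs=([i_1,j_1],\dots,[i_r,j_r])\in\mathbb I_n^r$, set $\bom_\bs=\prod_a\bom_{i_a,j_a}$, and write
$$[V(\bom_\bs)]=\sum_{\bom}c_{\bom,\bs}\,[W(\bom)].$$
We call $\bs$ \emph{regular} if the $i_a$ are pairwise distinct and the $j_a$ are pairwise distinct. Set $n(\bs)=\max_a j_a-\min_a i_a$.

\subsection{The graph $G_n(\bs)$}
We first separate equal endpoints. Choose distinct numbers $\epsilon_a\in(0,\frac14)$ such that $\epsilon_a>\epsilon_b$ whenever $j_a-i_a>j_b-i_b$, and set
$$I_a=i_a-\epsilon_a,\qquad J_a=j_a+\epsilon_a,\qquad N=n+\tfrac32 .$$
The open interval $(I_a,J_a)$ is called the \emph{arc} $a$ of $\bs$. The $2r$ endpoints are distinct, and intervals which share a left or a right endpoint give nested arcs. Write $a\to b$, and call the two arcs \emph{connected}, if
$$I_a<I_b<J_a<J_b<I_a+N,\qquad\text{equivalently}\qquad i_a<i_b\le j_a<j_b\le i_a+n+1 .$$
Let $G_n(\bs)$ be the graph on $\{1,\dots,r\}$ with these arrows as edges. It does not depend on $n$ once $n\ge n(\bs)$.

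\begin{defn}
A \emph{diamond} consists of distinct vertices with $a\to b\to d$ and $a\to c\to d$, where $b$ and $c$ are not adjacent. We say that $\bs$ is \emph{$n$-chordal} if $G_n(\bs)$ has no diamond and, as an undirected graph, has no induced cycle of length at least four. We say that $\bs$ is \emph{$\infty$-chordal} if it is $m$-chordal for $m\ge n(\bs)$.
\end{defn}

For instance, $\bs$ is $n$-chordal if $G_n(\bs)$ is a forest.

\subsection{A determinantal formula}
The arcs of $\sigma\in\Sigma_r$ are the pairs $(I_a,J_{\sigma(a)})$. We call $\sigma$ \emph{bounded} if $0<J_{\sigma(a)}-I_a<N$ for all $a$, that is, if $[i_a,j_{\sigma(a)}]\in\mathbb I_n$ for all $a$. In that case set $\bom_\sigma=\prod_a\bom_{i_a,j_{\sigma(a)}}$.

Let $\Sigma(\bs)$ be the set of permutations obtained from the identity by repeatedly replacing two connected arcs by their union and their intersection. Call $(a,b)$ \emph{admissible} if $\sigma(a)=b$ for some $\sigma\in\Sigma(\bs)$. Let $A(\bs)$ be the $r\times r$ matrix whose $(a,b)$ entry is $e_{i_a,j_b}$ if $(a,b)$ is admissible and is $0$ otherwise.

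\begin{thm}\label{det}
\begin{enumerate}
\item[(i)] If $\bs$ is $n$-chordal, then
$$[V(\bom_\bs)]=\det A(\bs)=\sum_{\sigma\in\Sigma(\bs)}\sgn(\sigma)\,[W(\bom_\sigma)].$$
\item[(ii)] Suppose that $\bs$ is regular and that $[V(\bom_\bs)]$ is the determinant of some matrix obtained from $(e_{i_a,j_b})_{a,b}$ by replacing entries by zero. Then $\bs$ is $n$-chordal.
\end{enumerate}
\end{thm}

\subsection{The coefficients}
When endpoints are repeated, many terms of the determinant give the same Weyl module. Our second result controls their sum, and also gives a matrix defined directly by inequalities.

Call a real number \emph{generic} if it is not congruent modulo $N$ to an endpoint of an arc. A \emph{window} is an interval $(\alpha,\beta)$ with generic ends. An interval $(I,J)$ \emph{enters} the window if $I<\alpha<J<\beta$, and \emph{leaves} it if $\alpha<I<\beta<J$. Call $(I_a,J_b)$ \emph{allowed} if $I_a<J_b$, every window it enters is entered by an arc of $\bs$, and every window it leaves is left by an arc of $\bs$. Let $B(\bs)$ be the matrix whose $(a,b)$ entry is $e_{i_a,j_b}$ if $(I_a,J_b)$ is allowed and is $0$ otherwise.

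\begin{thm}\label{coef}
Let $n$ be arbitrary and let $\bs\in\mathbb I_n^r$ be $\infty$-chordal. Then $\bs$ is $n$-chordal, $[V(\bom_\bs)]=\det B(\bs)$, and $c_{\bom,\bs}\in\{-1,0,1\}$ for all $\bom$.
\end{thm}

\subsection{A resolution of $V(\bom_\bs)$}
A \emph{loop} is a pair of directed paths $b_0\to\dots\to b_k$ and $c_0\to\dots\to c_m$ in $G_n(\bs)$ of one of the following types.
\begin{enumerate}
\item[(I)] $k,m\ge2$, $b_0=c_0$, $b_k=c_m$, and the arc $b_u$ contains the arc $c_v$ whenever $0<u<k$ and $0<v<m$.
\item[(II)] $k,m\ge1$, $b_0\to c_m$, $c_0\to b_k$, and $b_u$ contains $c_v$ for all other pairs $(u,v)$.
\end{enumerate}
If $a\to b$ and $a\to c$ with $b\ne c$, then $b,c$ are adjacent or nested. Hence a diamond is a loop of type (I) with $k=m=2$. For bounded $\sigma$, let $\ell(\sigma)$ be the number of nested pairs of arcs of $\sigma$ minus the corresponding number for $\bs$.

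\begin{thm}\label{res}
\begin{enumerate}
\item[(i)] If $\bs$ has no loop, there is an exact sequence in $\mathscr F_n$
$$\cdots\to W_2\to W_1\to W(\bom_\bs)\to V(\bom_\bs)\to0,\qquad W_k=\bigoplus_{\sigma\in\Sigma(\bs),\ \ell(\sigma)=k}W(\bom_\sigma).$$
\item[(ii)] For regular $\bs$ the following are equivalent: $\bs$ has no loop; such an exact sequence exists; $c_{\bom,\bs}\in\{-1,0,1\}$ for all $\bom$.
\item[(iii)] If $\bs$ is $n$-chordal, then it has no loop. The converse holds if $n\ge n(\bs)$.
\end{enumerate}
\end{thm}

For regular $\bs$ and large $n$, parts (i) and (ii) are known from \cite{LM18,Ren26,Dro26}. Comparing (ii) and (iii) with \cite[Theorem 1.2]{LM18}, we see that a regular multisegment is balanced if and only if it is $\infty$-chordal.

\subsection{Alternating snakes}\label{alt}
Call consecutive entries of $\bs$ \emph{monotone} if their left and right endpoints both increase strictly or both decrease strictly. Two intervals \emph{overlap} if they are connected for large $n$. By \cite{BC24}, an alternating snake is a tuple of distinct intervals in which any two consecutive entries are monotone, and in which the entries $a<b$ can overlap only if the entries $a,a+1,\dots,b$ are monotone.

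\begin{cor}
Every alternating snake $\bs\in\mathbb I_n^r$ is $\infty$-chordal. Hence $[V(\bom_\bs)]=\det A(\bs)=\det B(\bs)$, all $c_{\bom,\bs}$ lie in $\{-1,0,1\}$, and $V(\bom_\bs)$ has the resolution of Theorem \ref{res}.
\end{cor}

\subsection{Examples}\label{examples}
\begin{enumerate}
\item[(i)] Let $n\ge4$ and $\bs=([3,4],[0,3],[2,5],[1,2])$. This is an alternating snake, and neither it nor its reverse is stable. We have
$$[V(\bom_\bs)]=\det\begin{bmatrix}e_{3,4}&1&0&0\\ e_{0,4}&e_{0,3}&e_{0,5}&0\\ e_{2,4}&e_{2,3}&e_{2,5}&1\\ e_{1,4}&e_{1,3}&e_{1,5}&e_{1,2}\end{bmatrix}.$$
The determinant of \cite{BC24} contains the monomial $e_{3,5}e_{0,4}e_{2,3}e_{1,2}$, which does not occur here. So the matrix has to change when stability is dropped.
\item[(ii)] For $\bs=([0,2],[1,4],[2,3],[3,6])$, the graph $G_n(\bs)$ is a path if $n=3$ and a $4$-cycle if $n\ge4$. So $V(\bom_\bs)$ has a determinantal formula for $n=3$ but not for $n\ge4$.
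\item[(iii)] For $\bs=([0,2],[1,4],[2,3],[3,6],[4,5],[5,7])$, the graph $G_3(\bs)$ is the $6$-cycle formed by the paths $1\to2\to5\to6$ and $1\to3\to4\to6$. There is no loop, since arc $2$ contains arc $3$ while arc $4$ contains arc $5$. So for $n=3$ the coefficients are $0$ or $\pm1$, but there is no determinantal formula.
\item[(iv)] For $\bs=([0,1],[0,1],[1,2],[1,2])$, the module $V(\bom_\bs)$ is the square of a Kirillov--Reshetikhin module. Its class $(e_{0,1}e_{1,2}-e_{0,2})^2$ is a block diagonal determinant and has a coefficient $-2$. The graph is a $4$-cycle, so regularity is needed in Theorem \ref{det}(ii).
\end{enumerate}
Two questions are left open. We do not classify the non-regular modules which have a determinantal formula. We also do not prove the bound on $c_{\bom,\bs}$ for non-regular $\bs$ which are $n$-chordal but not $\infty$-chordal.

\subsection{An application to category $\mathcal O(\mathfrak{gl}_r)$}\label{catO}
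Number the intervals so that $J_1>\dots>J_r$, and put $\lambda+\rho=(j_1,\dots,j_r)$ and $\mu+\rho=(i_1,\dots,i_r)$. Expand the simple module of highest weight $\mu$ in Verma modules as $[V(\mu)]=\sum_\nu c_{\mu,\nu}[M(\nu)]$. Let $\Sigma_\lambda$ be the stabilizer of $\lambda$ for the dot action.

\begin{cor}
If $\bs$ is $\infty$-chordal and all entries of $\lambda-\nu$ are non-negative, then $\sum_{\nu'\in\Sigma_\lambda\cdot\nu}c_{\mu,\nu'}\in\{-1,0,1\}$.
\end{cor}

\section{Preliminaries on Bruhat order and the category $\mathscr F_n$}\label{prelim}

\subsection{}\label{bruhat}
Rank the $I_a$, and separately the $J_a$, in increasing order. For $\sigma\in\Sigma_r$ let $\bar\sigma$ send the rank of $I_a$ to the rank of $J_{\sigma(a)}$. Write $\sigma\le\tau$ if $\bar\sigma\le\bar\tau$ in the Bruhat order. Then $\ell(\sigma)$ is the length of $\bar\sigma$ minus that of $\overline{\id}$, and $\sgn\sigma=(-1)^{\ell(\sigma)}$. For generic $\alpha,\beta$ set
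$$h_\sigma(\alpha,\beta)=\#\{a: I_a<\alpha,\ J_a<\beta\}-\#\{a: I_a<\alpha,\ J_{\sigma(a)}<\beta\}.$$
The rank criterion for the Bruhat order says that $\sigma\le\tau$ if and only if $h_\sigma\le h_\tau$.

On the region where $\beta\le\alpha$ or $\beta\ge\alpha+N$ we always have $h_\sigma\ge0$, and $\sigma$ is bounded if and only if $h_\sigma$ vanishes there. So the bounded permutations form a lower ideal. A Bruhat cover between bounded permutations replaces two connected arcs by their union and intersection. Therefore
$$\Sigma(\bs)=\{\sigma\ \text{bounded}:\ \sigma\ge\id\}.$$

Let $\sigma$ be bounded and let $\alpha<\gamma<\beta$ be generic. If no arc of $\bs$ contained in $(\alpha,\beta)$ contains $\gamma$, then inclusion--exclusion and $h_\sigma(\gamma,\gamma)=0$ give
\begin{equation}\label{split}
h_\sigma(\alpha,\beta)=h_\sigma(\alpha,\gamma)+h_\sigma(\gamma,\beta)+\#\{a:\alpha<I_a<\gamma<J_{\sigma(a)}<\beta\}.
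\end{equation}

\subsection{}\label{dual}
The notions above make sense for any real numbers $I_a,J_a$ in general position with $0<J_a-I_a<N$. The substitution $(I,J)\mapsto(J,I+N)$, which we call \emph{duality}, preserves arrows and reverses containment. It preserves loops, exchanging the two paths. It turns $h_\sigma(\alpha,\beta)$ into $h_{\sigma^{-1}}(\beta,\alpha+N)$.

We also use the following remark. Let $\mathcal A$ be a set of arcs of $\bs$, and let $K$ be a closed interval whose ends are not endpoints of arcs in $\mathcal A$. If $\mathcal A$ does not cover $K$, then it misses a generic interior point of $K$. If it does, take a minimal subcover and order it from left to right. Then consecutive arcs overlap and the other pairs are disjoint. Only the first arc contains the left end of $K$, and only the last contains the right end.

\subsection{}\label{schubert}
Let $E_\bullet$ be the standard flag in $\mathbb C^r$. For $w\in\Sigma_r$ put $r_w(p,q)=\#\{k\le p:w(k)\le q\}$, and let $X_w$ be the Schubert variety of flags with $\dim(F_p\cap E_q)\ge r_w(p,q)$ for all $p,q$. We identify $v\in\Sigma_r$ with the corresponding coordinate flag. Let $v\le w$. We use the following results.
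\begin{enumerate}
\item[(a)] $X_w$ is smooth at $v$ if and only if the Kazhdan--Lusztig polynomial $P_{v,w}$ is $1$ \cite{Deo85}. Otherwise $P_{v,w}(1)\ge2$.
\item[(b)] The tangent space $T_vX_w$ is the direct sum of the root lines indexed by the transpositions $t$ with $vt\le w$ \cite{LS84}.
\item[(c)] Suppose that $X_v$ is a component of the singular locus of $X_w$. Then $w$ and $v$ agree outside a set of positions on which they have one of the following relative orders \cite{BW03} (see also \cite[Section 6]{WY08}):
\begin{align*}
\text{(I)}\quad w&=[k+m,\ k,\dots,2,\ k+m-1,\dots,k+1,\ 1],\\
v&=[k,\dots,1,\ k+m,\dots,k+1],&&k,m\ge2;\\
\text{(II)}\quad w&=[k+2,\ k,\dots,2,\ k+m+2,\ 1,\ k+m+1,\dots,k+3,\ k+1],\\
v&=[k,\dots,1,\ k+2,\ k+1,\ k+m+2,\dots,k+3],&&k,m\ge1.
\end{align*}
The list in \cite{BW03} has a third family, which begins with $w=45312$ and $v=14325$. Deleting the middle positions, where $v$ and $w$ agree, turns it into (II) with $k=m=1$.
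\item[(d)] If two permutations agree outside a set of positions on which they have the orders (I) or (II), then they are comparable and their Kazhdan--Lusztig polynomial is not $1$ \cite{BW03,BB03}.
\end{enumerate}
Let $w_0$ be the longest element, and set $v_\sigma=w_0\bar\sigma$, $X=X_{v_{\id}}$ and $P_\sigma=P_{v_\sigma,v_{\id}}$. Then $v_\sigma\in X$ if and only if $\sigma\ge\id$. We call such a $\sigma$ \emph{smooth} if $P_\sigma=1$.

\subsection{}\label{functor}
Let $\mathcal O_0$ be the principal block of category $\mathcal O$ for $\mathfrak{gl}_r$. Let $\Delta(\sigma)$, $\nabla(\sigma)$ and $L(\sigma)$ be the Verma, dual Verma and simple modules of highest weight $w_0\bar\sigma w_0\cdot0$. The following is a combination of known results.

\begin{prop}
There is an exact functor $\Phi:\mathcal O_0\to\mathscr F_n$ such that $\Phi L(\id)\cong V(\bom_\bs)$, and such that $\Phi\Delta(\sigma)$ is $W(\bom_\sigma)$ if $\sigma$ is bounded and is $0$ otherwise.
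\end{prop}

The functor is the composite of four exact functors. The first is translation to the block of $\mu$, with $\lambda,\mu$ as in Section \ref{catO} \cite[Chapter 7]{Hum08}. The second is the Arakawa--Suzuki functor $F_\lambda$ \cite{AS98,Suz98}, and the third is Lusztig's equivalence \cite{Lus89}. These send Verma modules to standard modules or to zero. They send $L(\id)$ to the simple module of the multisegment $\bs$, because our choice of the $\epsilon_a$ makes $\overline{\id}$ the longest element of its double coset for the stabilizers of the two multisets of endpoints.

The fourth is the Schur--Weyl functor of \cite{CP96}. For every $n$ it is monoidal, and it sends a segment to the corresponding fundamental module if its length is at most $n$, to the trivial module if its length is $n+1$, and to zero otherwise. It sends the simple module of $\bs\in\mathbb I_n^r$ to $V(\bom_\bs)$; for small $n$ see \cite{Fu14} and \cite[Section 4]{KKK18}.

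The Kazhdan--Lusztig character formula now gives
\begin{equation}\label{KL}
[V(\bom_\bs)]=\sum_{\sigma\in\Sigma(\bs)}\sgn(\sigma)\,P_\sigma(1)\,[W(\bom_\sigma)].
\end{equation}
We also need its homological form \cite[Section 8.11]{Hum08}:
\begin{equation}\label{vogan}
P_\sigma(q)=\sum_m q^{(\ell(\sigma)-m)/2}\dim\Ext^m_{\mathcal O}(L(\id),\nabla(\sigma)).
\end{equation}

\subsection{}\label{mono}
\begin{lem}
For bounded $\sigma$, the monomial $\bom_\sigma$ determines the multiset of intervals $[i_a,j_{\sigma(a)}]$. In particular, $\sigma\mapsto\bom_\sigma$ is injective if $\bs$ is regular.
\end{lem}
\begin{proof}
Only the multiplicities of the intervals $[i,i]$ and $[i,i+n+1]$ are in question. These intervals are the edges of a forest on the disjoint union of the left and the right endpoints. The sum of the multiplicities at each vertex is known, and on a forest such sums determine the multiplicities.
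\end{proof}

\section{Loops and Proof of Theorem \ref{res}}

\subsection{}\label{smooth}
\begin{prop}
Every element of $\Sigma(\bs)$ is smooth if and only if $\bs$ has no loop.
\end{prop}
\begin{proof}
The patterns $w$ of Section \ref{schubert}(c) occur in $v_{\id}$ exactly when there are indices $b_u,c_v$ whose endpoints are ordered as follows. In type (I), where $b_0=c_0$ and $b_k=c_m$,
\begin{gather*}
I_{b_0}<\dots<I_{b_{k-1}}<I_{c_1}<\dots<I_{c_m},\qquad J_{c_0}<\dots<J_{c_{m-1}}<J_{b_1}<\dots<J_{b_k}.
\end{gather*}
In type (II),
\begin{gather*}
I_{b_0}<\dots<I_{b_{k-1}}<I_{c_0}<I_{b_k}<I_{c_1}<\dots<I_{c_m},\\
J_{c_0}<\dots<J_{c_{m-1}}<J_{b_0}<J_{c_m}<J_{b_1}<\dots<J_{b_k}.
\end{gather*}
The pattern $v$ then corresponds to the cycle $\tau$ with $\tau(b_u)=b_{u+1}$ and $\tau(c_{v+1})=c_v$, and in type (II) also $\tau(c_0)=b_0$ and $\tau(b_k)=c_m$. It is bounded if and only if
\begin{equation}\label{bdd}
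I_{c_{v+1}}<J_{c_v}\quad(0\le v<m),\qquad J_{b_{u+1}}<I_{b_u}+N\quad(0\le u<k).
\end{equation}
A loop has these orders and satisfies \eqref{bdd}. By Section \ref{schubert}(d), it gives an element $\tau\in\Sigma(\bs)$ which is not smooth.

Conversely, suppose that $\sigma\in\Sigma(\bs)$ is not smooth. By Section \ref{schubert}(c) there is a cycle $\tau\le\sigma$ as above. It is bounded, so \eqref{bdd} holds. We check that the indices form a loop.

In type (I) we have $I_{b_{u+1}}<I_{c_1}<J_{b_0}\le J_{b_u}$ for $u<k-1$, and $I_{b_k}<J_{c_{m-1}}<J_{b_{k-1}}$. Hence $b_u\to b_{u+1}$ for all $u$. In type (II) the inequalities $I_{b_k}<I_{c_1}<J_{c_0}<J_{b_0}$ and $J_{b_k}<I_{b_{k-1}}+N<I_{c_0}+N$ give $b_u\to b_{u+1}$ and $c_0\to b_k$. In both types the remaining arrows follow by duality.
\end{proof}

\subsection{}\label{noloop}
\begin{lem}
If $\bs$ is $n$-chordal, then it has no loop.
\end{lem}
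\begin{proof}
Suppose that there is a loop, and recall that nested arcs are not adjacent. If the loop has type (I) and $b_0\to b_k$, then $b_0\to b_1\to b_k$ and $b_0\to c_1\to b_k$ form a diamond. In all other cases, replace each of the two paths by a shortest path with the same ends among its vertices. In type (I) the two new paths form an induced cycle of length at least four. In type (II) they do so together with the edges $b_0\to c_m$ and $c_0\to b_k$.
\end{proof}

\subsection{Proof of Theorem \ref{res}(i)}
We adapt the standard argument for Kostant modules (compare \cite{BH09}). In the BGG resolution of the trivial module, the component $\Delta(\tau)\to\Delta(\sigma)$ of the differential is injective if $\tau$ covers $\sigma$ and is zero otherwise. Let $C$ be the quotient complex with terms
$$C_k=\bigoplus_{\sigma\ge\id,\ \ell(\sigma)=k}\Delta(\sigma).$$
Let $K$ be $C$ augmented by $L(\id)$ in homological degree $-1$. If $\sigma$ is not bounded, then $\Phi L(\sigma)$ is a quotient of $\Phi\Delta(\sigma)=0$. So it suffices to show that no $L(\sigma)$ with $\sigma$ bounded occurs in the homology of $K$.

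We prove by induction on the bounded element $\sigma$ that $\Hom(K,\nabla(\sigma)[m])=0$ for all $m$, where $\Hom$ is taken in the derived category. Let $Q(\sigma)$ be the injective hull of $L(\sigma)$. The quotient $Q(\sigma)/\nabla(\sigma)$ is filtered by modules $\nabla(\tau)$ with $\tau<\sigma$, and these $\tau$ are bounded. So the inductive hypothesis gives
\begin{equation}\label{mult}
\dim\Hom(K,\nabla(\sigma)[m])=\dim\Hom(K,Q(\sigma)[m])=[H_m(K):L(\sigma)].
\end{equation}
In particular, the claim implies the theorem. Consider the exact sequence
$$\Ext^m(L(\id),\nabla(\sigma))\to\Hom(C,\nabla(\sigma)[m])\to\Hom(K,\nabla(\sigma)[m])\to\Ext^{m+1}(L(\id),\nabla(\sigma)).$$
Its first two terms vanish unless $\sigma\ge\id$ and $m=\ell(\sigma)$, and in that case both are one-dimensional. For the first term this follows from \eqref{vogan} and Proposition \ref{smooth}. For the second it follows from the $\Ext$-orthogonality of Verma and dual Verma modules.

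Let $\sigma\ge\id$ and $m=\ell(\sigma)$. Then $L(\sigma)$ occurs exactly once in $C_m$, and it occurs in the image of the differential on $\Delta(\sigma)$. Hence it does not occur in $H_m(K)$. By \eqref{mult} the first map of the sequence is onto, and so it is an isomorphism. This proves the claim.\qed

\subsection{Proof of Theorem \ref{res}(ii)}
Let $\bs$ be regular. By Lemma \ref{mono} and \eqref{KL}, the non-zero coefficients $c_{\bom,\bs}$ are the numbers $\sgn(\sigma)P_\sigma(1)$ with $\sigma\in\Sigma(\bs)$. By Proposition \ref{smooth}, they are all $\pm1$ if and only if there is no loop. If there is no loop, the resolution exists by part (i). If the resolution exists, its Euler characteristic shows that the coefficients are $0$ or $\pm1$.\qed

\medskip
The first half of Theorem \ref{res}(iii) is Lemma \ref{noloop}. The second half is proved in Section \ref{windows}.

\section{Proof of Theorem \ref{det}}

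Call $\Sigma(\bs)$ \emph{saturated} if it contains every $\sigma$ for which all the pairs $(a,\sigma(a))$ are admissible.

\subsection{}\label{sat}
The theorem follows from the next statement, which is proved in Sections \ref{paths}--\ref{satproof}.

\begin{prop}
The tuple $\bs$ is $n$-chordal if and only if it has no loop and $\Sigma(\bs)$ is saturated.
\end{prop}

\begin{proof}[Proof of Theorem \ref{det}]
Let $\bs$ be $n$-chordal. By Propositions \ref{sat} and \ref{smooth}, all $P_\sigma$ in \eqref{KL} are $1$. By saturation, the non-zero terms of $\det A(\bs)$ are indexed by $\Sigma(\bs)$. This proves (i).

Now let $\bs$ be regular, and let $[V(\bom_\bs)]=\det A$ with $A$ as in (ii). Compare with \eqref{KL}, using Lemma \ref{mono}. We find that every element of $\Sigma(\bs)$ is smooth, and that $\Sigma(\bs)$ is the set of all $\sigma$ with $\prod_aA_{a,\sigma(a)}\ne0$. So there is no loop and $\Sigma(\bs)$ is saturated.
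\end{proof}

\subsection{}\label{paths}
\begin{lem}
Suppose that $\bs$ has no loop and that $(a,b)$ is admissible. Then there is $\tau\in\Sigma(\bs)$ with $\tau(a)=b$ such that, for every $c\ne a$, the vertex $\tau(c)$ is equal or adjacent to $c$.
\end{lem}
\begin{proof}
Let $\tau$ be minimal among the elements of $\Sigma(\bs)$ with $\tau(a)=b$. Let $S$ be the intersection of $X$ with the opposite Schubert cell through $v_\tau$. It is stable under the diagonal torus and has dimension $\ell(\tau)$. It is smooth at $v_\tau$ by Proposition \ref{smooth}. By Section \ref{schubert}(b), its tangent space at $v_\tau$ is the sum of the root lines of the transpositions $t$ with $\id\le\tau t<\tau$. By minimality, every such $t$ moves $a$. So at most one of them moves a given $c\ne a$.

Let $p$ be the rank of $I_c$, and let $T_c\cong\mathbb C^\times$ scale the basis vector with index $v_\tau(p)$ and fix the others. Then $T_c$ acts trivially on all but at most one of these root lines. Its fixed locus in $S$ therefore has dimension at least $\ell(\tau)-1$ at $v_\tau$.

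For the flags in the connected component of this locus through $v_\tau$, the chosen basis vector lies in $F_p$ and not in $F_{p-1}$. Hence these flags lie in Schubert cells of elements $v_\pi$ with $\id\le\pi\le\tau$ and $\pi(c)=\tau(c)$. Such a cell meets $S$ in dimension $\ell(\tau)-\ell(\pi)$, so one of these $\pi$ has $\ell(\pi)\le1$. Since $\pi$ is bounded, it is the identity or the transposition of two adjacent vertices.
\end{proof}

\subsection{}\label{uncov}
We say that an edge $a\to d$ \emph{covers} the generic point $z=(\alpha,\beta)$ if $I_a<\alpha<I_d$ and $J_a<\beta<J_d$. This notion is compatible with duality.

\begin{lem}
Let $\bs$ be $n$-chordal, and suppose that all the pairs $(a,\sigma(a))$ are admissible. If no edge covers $z$, then $h_\sigma(z)\ge0$.
\end{lem}
\begin{proof}
Let $\chi(a,b)$ be $1$ if $I_a<\alpha$ and $J_b<\beta$, and $0$ otherwise. Put $\theta(a,b)=\chi(a,a)-\chi(a,b)$, so that $h_\tau(z)=\sum_a\theta(a,\tau(a))$ for every $\tau$.

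Suppose that $\tau$ permutes the vertices of an edge or a triangle, with first vertex $a$ and last vertex $d$, and fixes all other vertices. Then $h_\tau$ vanishes outside $(I_a,I_d)\times(J_a,J_d)$, and so $h_\tau(z)=0$. Thus $\theta$ is antisymmetric on edges and sums to zero around triangles. Every cycle of length at least four has a chord, so by induction $\theta$ sums to zero around every cycle. Hence there is a function $f$ on the vertices such that
$$\varphi(a,b)=\theta(a,b)-f(a)+f(b)$$
vanishes whenever $a$ and $b$ are equal or adjacent. We still have $h_\tau(z)=\sum_a\varphi(a,\tau(a))$ for every $\tau$.

Let $(a,b)$ be admissible. By Lemma \ref{noloop} we may choose $\tau$ as in Lemma \ref{paths}, and then $\varphi(a,b)=h_\tau(z)\ge0$. Summing over the pairs $(a,\sigma(a))$ proves the lemma.
\end{proof}

\subsection{}\label{cov}
\begin{lem}
Suppose that $\bs$ has no loop and that $a\to d$ covers $(\alpha,\beta)$. Then one of the following holds.
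\begin{enumerate}
\item[(i)] There is an arc $c$ contained in $(\alpha,\beta)$ with $a\to c\to d$.
\item[(ii)] There is a generic $\gamma\in(I_d,J_a)$ which lies in no arc contained in $(\alpha,\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
If (ii) fails, the arcs contained in $(\alpha,\beta)$ cover $[I_d,J_a]$. Take a minimal subcover $c_0,\dots,c_m$ as in Section \ref{dual}. All these arcs lie in $(I_a,J_d)$, which has length less than $N$. Therefore $c_0\to\dots\to c_m$, $c_0\to d$ and $a\to c_m$. Moreover $a$ contains $c_v$ for $v<m$, and $d$ contains $c_v$ for $v>0$. If $m\ge1$, this path and $a\to d$ form a loop of type (II). So $m=0$ and (i) holds.
\end{proof}

\subsection{Proof of Proposition \ref{sat}}\label{satproof}
Suppose that $\bs$ is $n$-chordal. It has no loop by Lemma \ref{noloop}. Let all the pairs $(a,\sigma(a))$ be admissible, so that $\sigma$ is bounded. We prove that $h_\sigma(z)\ge0$ by induction on the number of edges covering $z=(\alpha,\beta)$. Lemma \ref{uncov} starts the induction.

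Let $a\to d$ cover $z$. Apply Lemma \ref{cov} and its dual. If alternative (i) held in both, we would have $a\to c\to d$ and $a\to b\to d$ with $c\subset(\alpha,\beta)\subset b$, which is a diamond. So (ii) holds in one of them. The inductive step below is unchanged by duality, so we may assume that $\gamma$ is as in Lemma \ref{cov}(ii). By \eqref{split},
$$h_\sigma(\alpha,\beta)\ge h_\sigma(\alpha,\gamma)+h_\sigma(\gamma,\beta).$$

Suppose that $b\to c$ covers $(\alpha,\gamma)$. Then $\alpha<I_c<J_b<\gamma<J_c$, and the choice of $\gamma$ forces $J_c>\beta$. So $b\to c$ covers $z$. In the same way, every edge covering $(\gamma,\beta)$ covers $z$. The edge $a\to d$ covers neither point, because $I_d<\gamma<J_a$. By induction both terms on the right are non-negative. Hence $\sigma\ge\id$, and $\Sigma(\bs)$ is saturated.

Conversely, suppose that $\bs$ has no loop and that $\Sigma(\bs)$ is saturated. There is no diamond, since a diamond is a loop. Suppose that there is an induced cycle of length at least four. Let $a$ be its vertex with smallest left endpoint. The two neighbors of $a$ on the cycle are not adjacent, so they are nested; call them $b\supset c$. Let $\sigma$ be the rotation of the cycle with $\sigma(b)=a$ and $\sigma(a)=c$, fixing all other vertices. Transpositions of adjacent vertices lie in $\Sigma(\bs)$, so saturation gives $h_\sigma\ge0$.

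The arcs outside the cycle do not contribute to $h_\sigma$, and we discard them. Take $\alpha$ just to the right of $I_a$ and $\beta$ just to the left of $J_b$. Then $h_\sigma(\alpha,\beta)=0$, since $I_a$ is the only left endpoint below $\alpha$ and $J_a,J_c<\beta$. The edge $a\to b$ covers $(\alpha,\beta)$ and lies in no triangle. So Lemma \ref{cov} gives $\gamma\in(I_b,J_a)$ for which \eqref{split} holds. The arc $(I_b,J_a)$ of $\sigma$ is counted by the last term of \eqref{split}. Hence $h_\sigma(\alpha,\gamma)+h_\sigma(\gamma,\beta)<0$, a contradiction.\qed

\section{Proof of Theorem \ref{coef}}

We first identify the terms of $\det B(\bs)$. We then write each coefficient as the determinant of a totally unimodular matrix.

\subsection{}\label{tight}
The following property was found by Lapid \cite{Lap19}. We include a short proof of the form we need.

\begin{lem}
Let $X_w$ be smooth at $v\le w$, and let $Z=\{(p,q):r_v(p,q)=r_w(p,q)\}$. If $u\ge v$ and $r_u=r_v$ on $Z$, then $u\le w$.
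\end{lem}
\begin{proof}
Let $Y$ be the variety of flags with $\dim(F_p\cap E_q)\ge r_v(p,q)$ for $(p,q)\in Z$. It contains $X_w$ and $X_u$. Let $f_1,\dots,f_r$ be the standard basis. A flag near $v$ has a unique basis of the form $f_{v(k)}+\sum_{l>k}t_{kl}f_{v(l)}$.

The condition at $(p,q)$ bounds the rank of $F_p\to\mathbb C^r/E_q$ by its value at $v$. For $k\le p<l$ and $v(k)\le q<v(l)$, one of the minors expressing this has linear part $\pm t_{kl}$. So $T_vY$ lies in the span of the axes $t_{kl}$ for which either $v(k)>v(l)$, or the rectangle $[k,l)\times[v(k),v(l))$ misses $Z$. In both cases $v\cdot(k\ l)\le w$. Thus $T_vY\subset T_vX_w$.

It follows that $Y$ is smooth at $v$, and that $X_w$ is its only component through $v$. Since $X_u$ is irreducible and contains $v$, we get $X_u\subset X_w$.
\end{proof}

\subsection{}\label{windows}
\begin{prop}
Suppose that $n\ge n(\bs)$ and that $\bs$ has no loop. Then $\sigma\in\Sigma(\bs)$ if and only if all arcs of $\sigma$ are allowed.
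\end{prop}
\begin{proof}
Here $\sigma$ is bounded exactly when $I_a<J_{\sigma(a)}$ for all $a$. For such $\sigma$ and a window $T$, let $\inn_\sigma T$ and $\out_\sigma T$ count the arcs of $\sigma$ which enter and leave $T$. Then
\begin{equation}\label{inout}
h_\sigma(T)=\inn_{\id}T-\inn_\sigma T=\out_{\id}T-\out_\sigma T .
\end{equation}
So all arcs of an element of $\Sigma(\bs)$ are allowed.

Conversely, let all arcs of $\sigma$ be allowed. There is a unique bounded $\sigma_0$ with no two arcs connected; it matches left and right endpoints like parentheses. Every bounded permutation is $\le\sigma_0$, and $\sigma_0$ is smooth by Proposition \ref{smooth}. Apply Lemma \ref{tight} with $v=v_{\sigma_0}$, $w=v_{\id}$ and $u=v_\sigma$. It suffices to show that $\inn_\sigma T=\inn_{\sigma_0}T$ for every window $T=(\alpha,\beta)$ with $\inn_{\id}T=\inn_{\sigma_0}T$.

Choose $\gamma$ just to the right of the last right endpoint of an arc of $\sigma_0$ entering $T$, and take $\gamma=\alpha$ if there is none. No arc of $\sigma_0$ leaves $(\alpha,\gamma)$. So \eqref{inout} gives, for every bounded $\tau$,
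$$\inn_\tau T-\inn_{\sigma_0}T=\out_\tau(\alpha,\gamma)+\#\{a:I_a<\alpha,\ \gamma<J_{\tau(a)}<\beta\}.$$
This vanishes if and only if no arc of $\tau$ leaves $(\alpha,\gamma)$ or enters $(\gamma,\beta)$. That condition holds for $\tau=\id$ by assumption. It then holds for $\tau=\sigma$, because the arcs of $\sigma$ are allowed.
\end{proof}

The proposition shows that $\Sigma(\bs)$ is saturated. With Proposition \ref{sat}, this completes the proof of Theorem \ref{res}(iii).

Now let $\bs$ be $\infty$-chordal and let $n$ be arbitrary. By Lemma \ref{noloop}, there is no loop in large rank, and hence none in rank $n$. Applying the proposition in large rank, we see that $\Sigma(\bs)$ consists of the bounded $\sigma$ whose arcs are all allowed. So $\Sigma(\bs)$ is saturated, $\bs$ is $n$-chordal, and $[V(\bom_\bs)]=\det B(\bs)$. It remains to bound the coefficients. From now on, arrows refer to the graph in large rank.

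\subsection{}\label{series}
Let $M$ be the matrix with rows indexed by the $I_a$ and columns by the $J_b$, with entry $1$ at the allowed intervals and $0$ elsewhere. A \emph{row group} $R$ is the set of all $I_a$ with a given value of $i_a$, and a \emph{column group} $C$ is defined in the same way. Each group consists of consecutive points among the $2r$ endpoints. The groups cut $M$ into blocks $M_{R,C}$.

We say that a generic number $\alpha$ \emph{splits} a group if the group has elements on both sides of it. We write $\alpha^-$ and $\alpha^+$ for the nearest endpoints to the left and to the right of $\alpha$.

Call a window \emph{left-closed} if no arc of $\bs$ enters it, and \emph{right-closed} if no arc of $\bs$ leaves it. A left-closed window \emph{forbids} the intervals which enter it, and a right-closed window forbids those which leave it. Thus $(I,J)$, with $I<J$, is allowed if and only if no window forbids it. Windows containing no endpoint forbid nothing, and we ignore them. If $(\alpha,\beta)$ is left-closed, then $\alpha^+$ is a left endpoint, so $\alpha$ splits no column group. Similarly, if it is right-closed, then $\beta$ splits no row group.

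Fix a column group $C$. If $\beta$ does not split $C$, then whether $(\alpha,\beta)$ forbids $(I,J)$ is independent of $J\in C$. Let $U(C)$ be the set of left endpoints $I$ to the left of $C$ which are not forbidden in this way.

\begin{lem}
For each row group $R$, the set $U(C)\cap R$ is an interval of $R$. For each $J\in C$, the support of column $J$ of $M$ is an interval of $U(C)$.
\end{lem}
\begin{proof}
A left-closed window removes an initial segment of $R$, and a right-closed window removes a final segment. This gives the first statement. Now let $\beta$ split $C$. A left-closed window $(\alpha,\beta)$ removes the rows $I<\alpha$ from the columns $J<\beta$ of $C$. A right-closed window removes the rows $I>\alpha$ from the columns $J>\beta$ of $C$. This gives the second statement.
\end{proof}

\subsection{}\label{forest}
Let $F$ be the bipartite graph on the row and column groups whose edges are the blocks of rank at least two.

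\begin{prop}
The graph $F$ is a forest.
\end{prop}
\begin{proof}
Suppose that $F$ has a cycle. Let $R$ be its rightmost row group, let $C<C'$ be the neighbors of $R$ on the cycle, and let $R'$ be the other neighbor of $C$. Then the groups lie in the order $R'<R<C<C'$.

Consider a right-closed window $(\alpha,\beta)$ such that $\beta$ splits $C$. If it forbade an entry of $M_{R',C}$, it would forbid all of $M_{R,C'}$, which is impossible. So the supports of the columns of $M_{R',C}$ are final segments of $U(C)\cap R'$, and they increase with the column. Since the rank is at least two, there are consecutive columns $J<J'$ with different non-empty supports. Let $I'$ be the first row in the support of $J$, and let $I$ be the preceding row. Then $(I,J)$ is forbidden by a left-closed window which forbids neither $(I,J')$ nor $(I',J)$.

We have found a left-closed window $(\alpha_1,\beta_1)$ such that $\alpha_1$ splits $R'$ and $\beta_1$ splits $C$. Reflecting the real line, we find a right-closed window $(\alpha_2,\beta_2)$ such that $\alpha_2$ splits $R$ and $\beta_2$ splits $C'$. Moreover,
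\begin{equation}\label{corner}
(\alpha_k^-,\beta_k^+)\ \text{ and }\ (\alpha_k^+,\beta_k^-)\ \text{ are allowed for }k=1,2.
\end{equation}

Move $\beta_1$ just past $\beta_1^+$. The new window is entered by $(\alpha_1^-,\beta_1^+)$, and hence by an arc $a$ of $\bs$. Since $(\alpha_1,\beta_1)$ is left-closed, we must have $J_a=\beta_1^+$ and $I_a<\alpha_1$. Symmetrically, there is an arc $d$ with $I_d=\alpha_2^-$ and $J_d>\beta_2$. In particular $a\to d$.

Put $T=(\alpha_2,\beta_1)$. An arc $c$ entering $T$ has $\alpha_1<I_c<I_d$, so it is contained in $a$ and $c\to d$. An arc $c$ leaving $T$ has $J_a<J_c<\beta_2$, so it is contained in $d$ and $a\to c$. An arc contained in $T$ is contained in both $a$ and $d$. Let $\mathcal A$ be the set of arcs of these three kinds.

Suppose that $\mathcal A$ covers $[\alpha_2,\beta_1]$. A minimal subcover is an induced path whose first arc enters $T$, whose last arc leaves $T$, and whose other arcs are contained in $T$. Together with $a$ and $d$ it forms an induced cycle of length at least four, which is impossible.

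So some generic $\gamma\in T$ lies in no arc of $\mathcal A$. Then $(\alpha_2,\gamma)$ is right-closed and $(\gamma,\beta_1)$ is left-closed. If $\gamma<\beta_1^-$, the second window forbids $(\alpha_1^+,\beta_1^-)$. If $\gamma>\beta_1^-$, the first forbids $(\alpha_2^+,\beta_2^-)$. Both contradict \eqref{corner}.
\end{proof}

\subsection{Completion of the proof}
Multiply each block $M_{R,C}$ by an indeterminate $x_{R,C}$, and let $D$ be the determinant of the resulting matrix. Up to sign, $\det B(\bs)$ is obtained from $D$ by substituting $e_{i,j}$ for the variables. By Lemma \ref{mono}, distinct monomials of $D$ which survive this substitution give distinct Weyl modules. So it suffices to show that all non-zero coefficients of $D$ are $\pm1$.

Fix a monomial of $D$ with non-zero coefficient. The degree of $D$ in $x_{R,C}$ is at most the rank of $M_{R,C}$. Hence a block outside $F$ has exponent $0$ or $1$; let $E$ be the set of those with exponent $1$. For $e\in E$ write $M_e=u_ev_e^{t}$, where $u_e$ and $v_e$ are non-zero $0/1$ vectors, extended by zeros to length $r$. Let $\mathsf U$ and $\mathsf V$ be the matrices with columns $u_e$ and $v_e$. Let $M_F(x)$ keep only the blocks $x_{R,C}M_{R,C}$ with $(R,C)\in F$.

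By the Schur complement formula, the coefficient of $\prod_{e\in E}x_e$ in $\det\bigl(M_F(x)+\sum_{e\in E}x_eu_ev_e^t\bigr)$ is $\pm\det H(x)$, where
$$H(x)=\begin{bmatrix}M_F(x)&\mathsf U\\ \mathsf V^t&0\end{bmatrix}.$$
All monomials of $\det H(x)$ have the same total degree in the variables attached to any given row or column group. Since $F$ is a forest, these degrees determine the monomial. So our coefficient is $\pm\det H(1)$, where all variables are set to $1$.

We construct a directed forest whose edges are the rows of $H(1)$. Start with disjoint pieces: for each row group $R$, a directed path whose edges are the elements of $R$ in order; and for each $e\in E$, a single directed edge. For each column group $C$, list from left to right the groups $R$ with $(R,C)\in F\cup E$. If $(R,C)\in F$, take the subpath $U(C)\cap R$. If $e=(R,C)\in E$, take the edge $e$. Glue the terminal vertex of each item of this list to the initial vertex of the next.

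The pattern of the gluings is obtained from $F$ by attaching a leaf to $C$ for each $(R,C)\in E$, and then replacing each vertex $C$ by a path through its neighbors. This pattern has no cycle, so the glued graph is a forest.

By Lemma \ref{series}, a column $J\in C$ of $M$ is supported on an interval of $U(C)$. To get the corresponding column of $H(1)$, we delete the row groups which are not in the list and contract those coming from $E$ to single edges. This column is therefore the incidence vector of a directed path, or is zero. The same lemma shows that $u_e$ is supported on an interval of a row group, so it too is the incidence vector of a directed path.

Thus $H(1)$ is a network matrix, and it is totally unimodular \cite[Section 19.3]{Sch86}. Hence $\det H(1)\in\{-1,0,1\}$, and Theorem \ref{coef} is proved.\qed

\section{Proofs of the Corollaries}

\subsection{Proof of Corollary \ref{alt}}
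Let $\bs$ be an alternating snake, and consider its graph in large rank. If $a<b$ are adjacent, then the entries $a,\dots,b$ are monotone, and so any two of them are adjacent. In particular, the two neighbors of the smallest vertex of a cycle are adjacent. So there is no induced cycle of length at least four.

Suppose that $a\to b\to d$. The indices $a$ and $d$ lie on opposite sides of $b$; otherwise the entry next to $b$ on their side would be both to the left and to the right of the entry $b$. If also $a\to c\to d$ with $c\ne b$, then $b$ and $c$ both lie between $a$ and $d$. One of them then lies between $a$ and the other, so they are adjacent. Hence there is no diamond, and $\bs$ is $\infty$-chordal. Theorems \ref{det}, \ref{coef} and \ref{res} give the remaining assertions.\qed

\subsection{Proof of Corollary \ref{catO}}
We may assume that $\nu+\rho$ is a permutation of $\mu+\rho$, since otherwise the sum is zero. Take $n\ge n(\bs)$, and apply the last three functors of Section \ref{functor}. They send $V(\mu)$ to $V(\bom_\bs)$. They send $M(\nu')$ to $W(\bom_{\nu'})$, where $\bom_{\nu'}=\prod_a\bom_{(\nu'+\rho)_a,j_a}$, if $\lambda-\nu'$ has non-negative entries, and to zero otherwise. By Lemma \ref{mono}, $\bom_{\nu'}=\bom_\nu$ if and only if $\nu'\in\Sigma_\lambda\cdot\nu$. The sum in question is therefore $c_{\bom_\nu,\bs}$, and Theorem \ref{coef} applies.\qed

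\end{document}
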